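\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathcal S_{2+}}

\begin{document}

\title[Submodules of arbitrary index]
{Submodules of arbitrary index in the Hardy space of the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subspace of $H^2(\D^2)$ which is invariant under both
coordinate multiplications is called a submodule. The Fredholm index
of the resulting pair of isometries is known to be one when the
submodule contains a non-zero bounded function, and also when its core
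operator is Hilbert--Schmidt. We show that every integer, zero and the
negative ones included, occurs as this index, and that it does so for
a submodule whose core operator lies in the Schatten class
$\mathcal S_p$ for every $p>2$. We also prove Yang's conjecture that
every zero based submodule is Hilbert--Schmidt. In both results the
pair is studied through its fringe operator and its core operator.
\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

By Beurling's theorem, $(z-\lambda)M$ has codimension one in $M$ for
every non-zero shift invariant subspace $M$ of the Hardy space of the
unit disc $\D$ and every $\lambda\in\D$. In the Bergman space this
codimension can be any positive integer. That was discovered by
Apostol, Bercovici, Foias and Pearcy (\cite{ABFP}), and concrete
examples were given by Hedenmalm (\cite{Hed}) and by Hedenmalm, Richter
and Seip (\cite{HRS}). This article settles the corresponding question
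for the Hardy space $H^2=H^2(\D^2)$ of the bidisc.

Let $Z=(Z_1,Z_2)$ be the pair of multiplications by $z_1,z_2$ on $H^2$.
A \emph{submodule} is a closed subspace $M$ invariant under $Z$. We
write $P_M$ for the projection onto $M$ and $R=(R_1,R_2)$ for the
restriction of $Z$ to $M$. The codimension of
$(z_1-\lambda_1)M+(z_2-\lambda_2)M$ in $M$ depends on $\lambda$ already
for $M=z_1H^2+z_2H^2$. The stable invariant is the following one.

\begin{defn}
The Koszul complex of a commuting pair $T=(T_1,T_2)$ on a Hilbert space
$\mathcal H$ is
$0\to\mathcal H\to\mathcal H\oplus\mathcal H\to\mathcal H\to0$, with
the maps $h\mapsto(-T_2h,T_1h)$ and $(h_1,h_2)\mapsto T_1h_1+T_2h_2$.
Let $H_2(T),H_1(T),H_0(T)$ be its homology spaces, from left to right.
The pair is \emph{Fredholm} if they are finite dimensional, and then
$$\ind T=\dim H_0(T)-\dim H_1(T)+\dim H_2(T).$$
\end{defn}

We use the standard properties of this index (see \cite{Curto}). The
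maps in the complex of a Fredholm pair have closed range. The index is
locally constant and invariant under similarity, and $\ind T^*=\ind T$.
Consider $T$, its restriction to a closed invariant subspace and the
pair induced on the quotient. If two of these are Fredholm then so is
the third, and $\ind T$ is the sum of the other two indices. Note that
$\ind Z=1$.

For an operator $X$ on $\mathcal H$ put
$$\Delta_T(X)=X-T_1XT_1^*-T_2XT_2^*+T_1T_2XT_1^*T_2^*.$$

\begin{defn}[\cite{GY}, \cite{Y05}]
The \emph{core operator} of a pair $V$ of commuting isometries is
$\Delta_V(I)$. The core operator of a submodule $M$ is
$C_M=\Delta_Z(P_M)$, that is, $\Delta_R(I)$ extended by zero. The
submodule is \emph{Hilbert--Schmidt} if $C_M$ is.
\end{defn}

\begin{defn}
A submodule is \emph{zero based} if it consists of all functions in
$H^2$ that vanish on a given subset of $\D^2$.
\end{defn}

There are two general theorems on the index of a non-zero submodule.
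Yang proved that $\ind R=1$ if $M$ is Hilbert--Schmidt (\cite{Y04}; see
also section 4 of \cite{ZL}). Gleason, Richter and Sundberg proved that
if $M$ contains a non-zero bounded function, then $\ind(R-\lambda)=1$
at every $\lambda\in\D^2$ where $R-\lambda$ is Fredholm (\cite{GRS}).
These results leave open whether Beurling's value is the only possible
one. To our knowledge, no other value has been obtained or ruled out.
The submodules recorded in \cite{LIY} as not being Hilbert--Schmidt
have $\dim (M\ominus(z_1M+z_2M))=\infty$, so that $R$ is not Fredholm
for them.

We show that all integers occur, even for submodules that miss Yang's
hypothesis by as little as the Schatten scale allows. The values
$k\leq0$ have no counterpart in the Bergman space of the disc.

A related problem is Conjecture 11 of Yang's survey \cite{Ysurvey},
which asserts that every zero based submodule is Hilbert--Schmidt. The
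general criterion available so far requires a point of $\D$ outside
the essential spectrum of one of the two compressed shifts on $M^\perp$
(\cite{Y01}). Other classes of Hilbert--Schmidt submodules are studied
in \cite{LIY}, \cite{ZL} and \cite{LZ}. We prove the conjecture, with
arbitrary multiplicities allowed and with an explicit bound.

Our setting is related to the work of Bhattacharyya and Pal
(\cite{BP}) on pairs $(S,P)$ having the closed symmetrized bidisc
$\Gamma$ as a spectral set. When $P$ is pure, they recover $S$ from the
fundamental operator of \cite{BPS}, the solution $F_*$ of
$$S^*-SP^*=D_{P^*}F_*D_{P^*},\qquad D_{P^*}=(I-PP^*)^{1/2},$$
as a compression of the pencil $F_*^*+zF_*$. They also find how
fundamental operators change under automorphisms and how they are
intertwined by $P$. Every submodule gives such a pair, namely
$(R_1+R_2,R_1R_2)$. The reduction to the defect space, the
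use of automorphisms and the intertwining have analogues in sections 2
and 3.

The construction of the examples needs two ideas. The first is
to use a sequence which is interpolating for one space and yet carries
an analytic structure of its own. In one variable this is the mechanism
of \cite{Hed} and \cite{HRS}. The second is that the core operator of a
graded module is governed by orthogonal polynomials on the circle. Lu
and Zu developed this for submodules generated by a homogeneous
polynomial (\cite{LZ}).

Section 2 expresses the core operator and the index through the
fundamental operators. Section 3 contains the proof of the conjecture
on zero based submodules (Theorem \ref{zerothm}). In section 4 we embed
an infinite direct sum of weighted shifts, almost isometrically, in a
quotient of $H^2$. In section 5 we use this model to obtain submodules
of every index (Theorem \ref{mainthm}), which is our main result. The
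same construction yields one submodule whose quotients model all
commuting pairs with spectral radii less than one.

We write $\|\cdot\|_p$ for the norm of the Schatten class
$\mathcal S_p$, and $\Sp=\bigcap_{p>2}\mathcal S_p$. This is a
self-adjoint two-sided ideal. The notation $X\equiv Y$ means
$X-Y\in\Sp$.

\section{AUTOMORPHISMS, FUNDAMENTAL OPERATORS AND THE INDEX}

Let $V=(V_1,V_2)$ be commuting isometries on $\mathcal H$, with core
operator $C$. Put $P=V_1V_2$ and $E_i=I-V_iV_i^*$, and let
$\mathcal E_i$ be the range of $E_i$. The operators
$$F_1=V_1^*-V_2P^*=E_2V_1^*,\qquad F_2=V_2^*-V_1P^*=E_1V_2^*$$
vanish on $P\mathcal H$ and take values in $\ker P^*$. Their sum is the
operator $F_*$ of the pair $(V_1+V_2,P)$, and we call them the
fundamental operators of $V$. For pure $P$, the pencil $F_*^*+zF_*$ is
the sum of the pencils $F_1^*+zF_2$ and $F_2^*+zF_1$, which represent
$V_1$ and $V_2$ in the model of Berger, Coburn and Lebow (\cite{BCL}).

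Define
$$F=(F_2|_{\mathcal E_1})^*=E_1V_2|_{\mathcal E_1},\qquad
K=V_1^*V_2-V_2V_1^*.$$
The operator $F$ is Yang's fringe operator. The facts in this section
are essentially known for submodules (\cite{Y01}, \cite{GY},
\cite{LIY}), and we include their short proofs.

\begin{lem}\label{fundlem}
With the notation above,
\begin{enumerate}
\item $C=F_2F_2^*-F_2^*F_2=E_1E_2-V_1KV_2^*$;
\item $I-F^*F=K^*K|_{\mathcal E_1}$ and
$I-FF^*=E_1E_2|_{\mathcal E_1}$;
\item $\|C\|_2^2=\tr(I-F^*F)+\tr(I-FF^*)$;
\item $V$ is Fredholm if and only if $F$ is, and then
$\ind V=-\ind F$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $F_2F_2^*=E_1$ and $F_2^*F_2=V_2E_1V_2^*$, and (1) follows on
expanding. Next, $K=V_1^*V_2E_1$ and $E_1V_2E_1=E_1V_2$. Hence
$$E_1-E_1V_2^*E_1V_2E_1=K^*K,\qquad
E_1-E_1V_2E_1V_2^*E_1=E_1E_2E_1,$$
which is (2). The operators $E_1E_2$ and $V_1KV_2^*$ have orthogonal
ranges. So $\|C\|_2^2=\|E_1E_2\|_2^2+\|K\|_2^2$, and (3) follows from
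(2) and $K=KE_1$.

Finally, $F$ is the operator induced by $V_2$ on
$\mathcal H/V_1\mathcal H$. Thus $H_0(V)$ is isomorphic to the cokernel
of $F$. Since $V_1$ is injective, $H_2(V)=0$ and
$(h_1,h_2)\mapsto E_1h_2$ induces an isomorphism of $H_1(V)$ onto
$\ker F$. This gives (4).
\end{proof}

For $b\in\D$ let $\varphi_b(z)=(z-b)/(1-\bar bz)$. For $a\in\D^2$, the
pair $V^a=(\varphi_{a_1}(V_1),\varphi_{a_2}(V_2))$ again consists of
commuting isometries. The next result plays the part that Theorem 2.2
plays in \cite{BP}.

\begin{prop}\label{autprop}
The core operator of $V^a$ is $YCY^*$ for an invertible operator $Y$.
If $C$ is compact, then $V-a$ is Fredholm for every $a\in\D^2$ and
$\ind(V-a)=\ind V$.
\end{prop}

\begin{proof}
Let $Y_i=(1-|a_i|^2)^{1/2}(I-\bar a_iV_i)^{-1}$. Multiplying out gives
$$X-\varphi_{a_i}(V_i)X\varphi_{a_i}(V_i)^*=Y_i(X-V_iXV_i^*)Y_i^*$$
for every $X$. Applying this for $i=1$ and $i=2$, we get the first
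assertion with $Y=Y_1Y_2$.

If $C$ is compact, then so are $K=-V_1^*CV_2$ and $E_1E_2=E_1C$. By
Lemma \ref{fundlem}, $F$ is unitary modulo the compact operators and
$V$ is Fredholm. By the first assertion the same applies to $V^a$. The
entries of $V^a$ and $V-a$ differ by invertible factors that commute
with $V$, so their Koszul complexes are isomorphic. Thus $V-a$ is
Fredholm, and its index is constant on the connected set $\D^2$.
\end{proof}

For submodules this change of pair is implemented by the unitary
$$(\Lambda_ah)(z)=h(\varphi_{-a_1}(z_1),\varphi_{-a_2}(z_2))
\prod_{i=1}^2\frac{(1-|a_i|^2)^{1/2}}{1+\bar a_iz_i}$$
on $H^2$. It satisfies $\Lambda_a\varphi_{a_i}(Z_i)=Z_i\Lambda_a$, so
$\Lambda_aM$ is a submodule whose pair is unitarily equivalent to
$R^a$. Also $\Lambda_a\to I$ strongly as $a\to0$.

\section{ZERO BASED SUBMODULES}

A zero based submodule is an intersection of submodules of codimension
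one. If orders of vanishing are prescribed as well, it is an
intersection of submodules of finite codimension. Yang's conjecture is
therefore contained in the following theorem.

\begin{thm}\label{zerothm}
Let $M\neq\{0\}$ be an intersection of submodules of finite
codimension. Then $M$ is Hilbert--Schmidt. If $P_M1\neq0$, then
\begin{equation}\label{zerobound}
\|C_M\|_2^2\leq 1+2\log\frac1{\|P_M1\|^2}.
\end{equation}
\end{thm}

The proof rests on an exact formula for a Fredholm determinant.

\begin{lem}\label{detlem}
Let $M$ have finite codimension, and suppose that the compression $S_1$
of $Z_1$ to $M^\perp$ is invertible. Then the fringe operator $F$ of
$R$ is similar to the unilateral shift, $I-F^*F$ has finite rank, and
$$\det(F^*F)=\|P_M1\|^2.$$
\end{lem}

\begin{proof}
Let $\mathcal H_0=H^2\ominus z_1H^2$, let $Q$ be the projection onto
$\mathcal H_0$, and let $\sigma=Z_2|_{\mathcal H_0}$, a unilateral
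shift. Put $\Theta=Q|_{\mathcal E_1}:\mathcal E_1\to\mathcal H_0$. This
is the value at the origin of the inner function of $M$ with respect
to $z_1$. Since $Q$ annihilates $z_1M$ and commutes with $Z_2$,
$$\Theta F=\sigma\Theta.$$
This relation is the analogue of Proposition 2.3 of \cite{BP}.

Every $g\in\mathcal H_0$ is orthogonal to $z_1M$, so $\Theta^*g=P_Mg$.
Hence $B=\Theta\Theta^*=I-QP_{M^\perp}|_{\mathcal H_0}$ differs from
the identity by an operator of finite rank. If $\Theta^*g=0$, then
$g\in M^\perp$ and $S_1^*g=Z_1^*g=0$, so $g=0$. Thus $B$ is invertible
and $\Theta$ is onto. If $\Theta h=0$, then $h=z_1g$ with $g\in H^2$.
As $h\perp z_1M$, we get $g\in M^\perp$ and $S_1g=P_{M^\perp}h=0$, so
$h=0$.

Therefore $\Theta$ is invertible, $F=\Theta^{-1}\sigma\Theta$, and
$$\Theta F^*F\Theta^{-1}=B\,\sigma^*B^{-1}\sigma.$$
The matrix of $\sigma^*B^{-1}\sigma$ is that of $B^{-1}$ with its first
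row and column deleted. By Cramer's rule,
$\det(\sigma^*B^{-1}\sigma)=\langle B1,1\rangle\det B^{-1}$. So
$\det(F^*F)=\langle B1,1\rangle=\|P_M1\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zerothm}]
First let $M$ be as in Lemma \ref{detlem}. Then $F$ is injective and
$\dim\ker F^*=1$, so the polar decomposition gives
$\tr(I-FF^*)=1+\tr(I-F^*F)$. Since $1-t\leq-\log t$, we have
$\tr(I-F^*F)\leq-\log\det(F^*F)$. Now (\ref{zerobound}) follows from
Lemma \ref{fundlem}(3).

If $P_{M_n}\to P_M$ strongly, then $C_{M_n}\to C_M$ strongly, and
$\|C_M\|_2\leq\liminf\|C_{M_n}\|_2$ by Fatou's lemma. So
(\ref{zerobound}) passes to such limits. Let $M$ be any submodule of
finite codimension. Lemma \ref{detlem} applies to $\Lambda_{(b,0)}M$
whenever $b$ is not an eigenvalue of $S_1$, and letting $b\to0$ gives
(\ref{zerobound}) for $M$. By separability, a general $M$ as in the
theorem is the intersection of a decreasing sequence of submodules of
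finite codimension. This proves (\ref{zerobound}).

Finally, choose $a\in\D^2$ at which some function of $M$ does not
vanish. Then $\Lambda_aM$ is an intersection of submodules of finite
codimension and $P_{\Lambda_aM}1\neq0$. So $\Lambda_aM$ is
Hilbert--Schmidt, and by Proposition \ref{autprop} so is $M$.
\end{proof}

\section{A MODEL BY WEIGHTED SHIFTS}

Fix a countable subset $\Omega$ of the unit circle. For each
$\omega\in\Omega$ fix a positive integer $b_\omega$ and a number
$\eps_\omega>0$, with $\sum_\omega\eps_\omega\leq1/100$. Let
$\mathcal F$ be the Hilbert space with orthonormal basis
$\{e_{\omega,d}:\omega\in\Omega,\ d\geq0\}$, and let $Q_\omega$ be the
projection onto the closed span of $\{e_{\omega,d}:d\geq0\}$. Given
positive non-increasing sequences $\gamma_\omega$, define commuting
pairs $U$ and $W$ on $\mathcal F$ by
\begin{align*}
U_1e_{\omega,d}&=e_{\omega,d+1},&
U_2e_{\omega,d}&=\omega U_1e_{\omega,d},\\
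W_1e_{\omega,d}&=\Big(\frac{\gamma_\omega(d+1)}{\gamma_\omega(d)}
\Big)^{1/2}e_{\omega,d+1},&
W_2e_{\omega,d}&=\omega W_1e_{\omega,d}.
\end{align*}
Our sequences will satisfy
\begin{equation}\label{weights}
\begin{gathered}
\gamma_\omega(d)=1\ \text{ for } d<b_\omega,\qquad
\gamma_\omega(d)\geq\frac1{2+\log_2(d+1)},\\
\sum_{d\geq0}\Big(\frac{\gamma_\omega(d)}{\gamma_\omega(d+1)}-1\Big)^2
\leq\eps_\omega^2 .
\end{gathered}
\end{equation}
The last condition makes $W_i-U_i$ Hilbert--Schmidt. The purpose of
this section is to realize $W$ inside $H^2$ in two ways.

\begin{thm}\label{modelthm}
There are non-increasing sequences $\gamma_\omega$ satisfying
\textup{(\ref{weights})}, a zero based submodule $M_0$, and bounded
operators $J_+:\mathcal F\to M_0^\perp$ and $J_-:\mathcal F\to H^2$
such that, for $i=1,2$,
\begin{enumerate}
\item $Z|_{M_0}$ is Fredholm of index one;
\item $P_{M_0^\perp}Z_iJ_+=J_+W_i$ and $Z_i^*J_-=J_-W_i$;
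\item $Z_iJ_+\equiv J_+W_i$ and $Z_iZ_i^*J_-\equiv J_-$;
\item $\|Q_\omega(J_\pm^*J_\pm-I)\|\leq11\eps_\omega$ for every
$\omega\in\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}\label{belowrem}
Summing (4) over $\omega$ gives $\|J_\pm^*J_\pm-I\|\leq 11/100$. In
particular, $J_+$ and $J_-$ are bounded below.
\end{rem}

The zero set of $M_0$ will be a union of finite blocks. For
$0<\eps\leq1/2$ and an integer $L\geq2$, let $r=(1-\eps/L)^{1/2}$ and
let $\nu$ be the uniform probability measure on the $L$ points
$u=re^{2\pi ik/L}$. The \emph{block} with parameters $(\omega,\eps,L)$
is the set of the corresponding points $(u,\omega u)$ of $\D^2$. We
write $k_a$ for the normalized reproducing kernel of $H^2$ at $a$, so
that $\langle h,k_a\rangle=(1-r^2)h(a)$ for $a$ in the block. For a
function $g$ of one variable, $\|g\|$ is its norm in $H^2(\D)$ and
$\|g\|_\nu$ is its norm in $L^2(\nu)$.

\begin{lem}\label{blocklem}
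Let $A'$ be the block with parameters $(\omega,\eps,L)$.
\begin{enumerate}
\item The Gram matrix of $\{k_a:a\in A'\}$ is within $\eps^2/6$ of the
identity in norm.
\item For fixed $b\in\D^2$, the sum
$\sum_{a\in A'}|\langle k_b,k_a\rangle|^2$ tends to $0$ as
$L\to\infty$.
\item $\|g\|_\nu^2\leq(2/\eps)\|g\|^2$ for every $g\in H^2(\D)$.
\item $(1-\eps)\|g\|^2\leq\|g\|_\nu^2\leq\|g\|^2$ if $g$ is a
polynomial of degree less than $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|1-r^2e^{i\theta}|^2\geq2\sin^2(\theta/2)$, the moduli of the
off-diagonal entries in a row of the Gram matrix add up to
$$\sum_{k=1}^{L-1}\frac{(1-r^2)^2}{|1-r^2e^{2\pi ik/L}|^2}
\leq\frac{\eps^2}{2L^2}\sum_{k=1}^{L-1}\frac1{\sin^2(\pi k/L)}
=\frac{\eps^2(L^2-1)}{6L^2}.$$
The Schur test gives (1). The sum in (2) is at most
$L(\eps/L)^2\|k_b\|_\infty^2$. For the rest, note that
$$\|g\|_\nu^2=\sum_{k=0}^{L-1}\Big|\sum_{j\geq0}
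\hat g(k+jL)r^{k+jL}\Big|^2.$$
Now (3) follows from the Cauchy--Schwarz inequality, because
$(1-r^{2L})^{-1}\leq(1-e^{-\eps})^{-1}\leq2/\eps$. Part (4) follows
because $r^{2d}\geq1-\eps$ for $d<L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modelthm}]
\textit{Step 1: the zero set.} Enumerate the pairs $(\omega,n)$, with
$\omega\in\Omega$ and $n\geq1$, as $s=1,2,\dots$ in such a way that
$(\omega,n)$ precedes $(\omega,n+1)$. Put $d_{\omega,0}=b_\omega$. At
the stage $s=(\omega,n)$ we make two choices.

First we choose a block $A_s$ with parameters
$(\omega,\eps_\omega,L_s)$, where
$L_s\geq\max\{2^s,d_{\omega,n-1}\}$. By Lemma \ref{blocklem}(2) we can
take $L_s$ so large that, for every earlier stage $s'=(\omega',n')$,
\begin{equation}\label{cross}
\big\|\big(\langle k_b,k_a\rangle\big)_{a\in A_s,\,b\in A_{s'}}\big\|
\leq2^{-s-s'-1}\min\{\eps_\omega,\eps_{\omega'}\}.
\end{equation}
Let $r_s$ and $\nu_s$ be the radius and the measure of this block. Then
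we choose an integer $d_{\omega,n}\geq2d_{\omega,n-1}$ such that
\begin{equation}\label{tail}
\sum_{d\geq d_{\omega,n}}(d+2)r_s^{2d}\leq\eps_\omega^2.
\end{equation}

The blocks are disjoint by (\ref{cross}). Let $A$ be their union and
let $A^\omega$ be the union of those belonging to $\omega$. We write
$Q_\omega$ also for the projection of $\ell^2(A)$ onto
$\ell^2(A^\omega)$. By Lemma \ref{blocklem}(1) and (\ref{cross}), the
Gram matrix $G=(\langle k_b,k_a\rangle)_{a,b\in A}$ satisfies
\begin{equation}\label{gram}
\|Q_\omega(G-I)\|\leq\eps_\omega^2/6+\eps_\omega/2\leq\eps_\omega,
\qquad\|G-I\|\leq1/100.
\end{equation}
Hence $\rho h=(\langle h,k_a\rangle)_{a\in A}$ defines a bounded
operator from $H^2$ onto $\ell^2(A)$, with $\rho\rho^*=G$. Its kernel
$M_0$ is the zero based submodule of $A$.

Let $N_i$ be multiplication by $a_i$ on $\ell^2(A)$. Then
$\rho Z_i=N_i\rho$, so the pair induced by $Z$ on $H^2/M_0$ is similar
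to $N=(N_1,N_2)$. As $N_1$ is invertible, the Koszul complex of $N$ is
exact. This proves (1).

\textit{Step 2: the weights.} Fix $\omega$, drop it from the notation,
and index its blocks by $n$. Let $\kappa=\eps^3$, $t_n=n^{-\kappa}$ and
$c_n=t_n-t_{n+1}$ for $n\geq1$. Then
$$\sum_{n>j}c_n=t_{j+1},\qquad
\frac{c_n}{t_{n+1}}=\Big(1+\frac1n\Big)^\kappa-1\leq\frac\kappa n.$$
Divide the non-negative integers into the intervals $I_0=[0,d_0)$ and
$I_n=[d_{n-1},d_n)$. Put
$$\gamma(d)=t_{n+1}\ \text{ for }d\in I_n,\qquad
\nu=\sum_{n\geq1}c_n\nu_n.$$
The conditions (\ref{weights}) hold, because $d_{n-1}\geq2^{n-1}$ and
$\sum(\kappa/n)^2\leq\eps^2$. In particular $\gamma(d)\geq1/(d+2)$.

For a polynomial $g$ let $\|g\|_\gamma^2=\sum\gamma(d)|\hat g(d)|^2$.
We claim that
\begin{equation}\label{sampling}
\big|\,\|g\|_\nu-\|g\|_\gamma\big|\leq4\eps\|g\|_\gamma.
\end{equation}
Let $g_j$ be the part of $g$ with exponents in $I_j$. For $n\geq1$
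write $g=g_n^-+g_n+g_n^+$, where $g_n^-=\sum_{j<n}g_j$. We have
$$\sum_{n\geq1}c_n\|g_n^-\|^2=\sum_{j\geq0}t_{j+1}\|g_j\|^2
=\|g\|_\gamma^2,$$
and $\deg g_n^-<L_n$. So parts (4) and (3) of Lemma \ref{blocklem} give
\begin{gather*}
(1-\eps)\|g\|_\gamma^2\leq\sum_{n\geq1}c_n\|g_n^-\|_{\nu_n}^2
\leq\|g\|_\gamma^2,\\
\sum_{n\geq1}c_n\|g_n\|_{\nu_n}^2
\leq\frac{2\kappa}\eps\sum_{n\geq1}t_{n+1}\|g_n\|^2
\leq2\eps^2\|g\|_\gamma^2.
\end{gather*}
By (\ref{tail}) and the Cauchy--Schwarz inequality,
$|g_n^+|\leq\eps\|g\|_\gamma$ on the circle of radius $r_n$. Thus
$\sum c_n\|g_n^+\|_{\nu_n}^2\leq\eps^2\|g\|_\gamma^2$. The triangle
inequality in $\bigoplus_nL^2(c_n\nu_n)$ now yields (\ref{sampling}).

\textit{Step 3: the operators.} Write $\nu^\omega$ for the measure
$\nu$ of Step 2. Define $X:\mathcal F\to\ell^2(A)$ by letting
$Xe_{\omega,d}$ vanish off $A^\omega$ and
$$(Xe_{\omega,d})(a)=\nu^\omega(\{a_1\})^{1/2}\,
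\gamma_\omega(d)^{-1/2}\,a_1^d,\qquad a\in A^\omega.$$
Then $XQ_\omega=Q_\omega X$ and $XW_i=N_iX$. By (\ref{sampling}),
\begin{equation}\label{Xbound}
\|Q_\omega(X^*X-I)\|\leq9\eps_\omega,\qquad\|X\|^2\leq1.09 .
\end{equation}
Let $\tilde\rho h=(\langle h,k_{\bar a}\rangle)_{a\in A}$, where
$\bar a=(\bar a_1,\bar a_2)$. Then $\tilde\rho\tilde\rho^*=\overline G$,
the entrywise conjugate of $G$, which also satisfies (\ref{gram}). Put
$$J_+=\rho^*G^{-1}X,\qquad J_-=\tilde\rho^*X.$$
We have $\rho J_+=X$, so $\rho(Z_iJ_+-J_+W_i)=0$. Also
$Z_i^*k_{\bar a}=a_ik_{\bar a}$, so
$Z_i^*\tilde\rho^*=\tilde\rho^*N_i$. These two facts give (2).

Next, $J_+^*J_+=X^*G^{-1}X$, and therefore
$$Q_\omega(J_+^*J_+-I)=Q_\omega(X^*X-I)+X^*Q_\omega(I-G)G^{-1}X.$$
By (\ref{gram}) and (\ref{Xbound}) this has norm at most
$11\eps_\omega$. The operator $J_-^*J_-=X^*\overline GX$ is treated in
the same way, and (4) is proved.

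It remains to prove (3). For $h\in H^2$, the function $(I-Z_iZ_i^*)h$
depends on one variable only. Hence its restriction to the disc
$u\mapsto(u,\omega u)$ has norm at most $\|h\|$ in $H^2(\D)$. By Lemma
\ref{blocklem}(3), for $s=(\omega,n)$,
$$\sum_{a\in A_s}|\langle(I-Z_iZ_i^*)h,k_a\rangle|^2
\leq\Big(\frac{\eps_\omega}{L_s}\Big)^2L_s\,\frac2{\eps_\omega}\|h\|^2
\leq\frac{\|h\|^2}{L_s}.$$
So the component of $\rho(I-Z_iZ_i^*)$ in $\ell^2(A_s)$ has
$\mathcal S_p$-norm at most $L_s^{1/p-1/2}$. For $p>2$ these numbers
are summable, since $L_s\geq2^s$. Thus $Z_iZ_i^*\rho^*\equiv\rho^*$. The
conjugate of a block is a block, so likewise
$Z_iZ_i^*\tilde\rho^*\equiv\tilde\rho^*$. This is the second half of
(3).

The operator $I-N_i^*N_i$ equals $\eps_\omega/L_s$ on $\ell^2(A_s)$, so
it is Hilbert--Schmidt. Consequently
$$Z_i\rho^*\equiv Z_i\rho^*N_i^*N_i=Z_iZ_i^*\rho^*N_i\equiv\rho^*N_i.$$
The range of $\rho^*$ is $M_0^\perp$, so $P_{M_0}Z_iJ_+\equiv0$.
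Together with (2), this is the first half of (3).
\end{proof}

\section{SUBMODULES OF ARBITRARY INDEX}

We can now prove our main result.

\begin{thm}\label{mainthm}
For every integer $k$ there is a non-zero submodule $M$ of $H^2(\D^2)$
such that
\begin{enumerate}
\item $C_M\in\mathcal S_p$ for every $p>2$;
\item $R-\lambda$ is Fredholm and $\ind(R-\lambda)=k$ for every
$\lambda\in\D^2$.
\end{enumerate}
\end{thm}

\begin{rem}
The range of $p$ is the best possible, since $C_M\in\mathcal S_2$
forces $k=1$ by the theorem of Yang quoted in section 1. By Lemma
\ref{fundlem}, the fringe operator of $M$ is essentially unitary of
index $-k$.
\end{rem}

To prove the theorem we choose the data of section 4 so that
$\mathcal F$ contains a suitable completion of the free module of rank
$m$ over $\mathbb C[z_1,z_2]$, where $m\geq1$ is given. For $j\geq1$
and $0\leq l<m$ put
$$q_j=2^{j^2},\qquad
\Omega_j^l=\{e^{il}\zeta:\zeta^{q_j}=-1\},\qquad
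\Omega^l=\bigcup_{j\geq1}\Omega_j^l,\qquad
\Omega=\bigcup_l\Omega^l.$$
The sets $\Omega_j^l$ are disjoint, because the points of $\Omega_j^0$
are roots of unity of order exactly $2q_j$ and $e^{i}$ is not a root of
unity. For $\omega\in\Omega_j^l$ let
$$\mu(\omega)=\frac1{j(j+1)q_j},\qquad b_\omega=q_j.$$
Thus $\mu$ gives the mass $1/j$ to $\bigcup_{n\geq j}\Omega_n^l$.
Choose $\eps_\omega>0$ with
\begin{equation}\label{epschoice}
\sum_{\omega\in\Omega}\eps_\omega\,(b_\omega/\mu(\omega))^{1/2}
\leq1/100,
\end{equation}
and apply Theorem \ref{modelthm}.

Let $\mu_d(\omega)=\gamma_\omega(d)\mu(\omega)$. These measures
decrease with $d$. For a polynomial $g\in\mathbb C[z_1,z_2]$ with
homogeneous parts $g_d$, put
$$v_l(g)=\sum_d\sum_{\omega\in\Omega^l}
\mu_d(\omega)^{1/2}g_d(1,\omega)\,e_{\omega,d}.$$
Each $v_l$ is injective, since $\Omega^l$ is infinite, and
$W_iv_l(g)=v_l(z_ig)$. Let $\mathcal G$ be the closed span of the
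ranges of the $v_l$, and let $\Pi$ be the projection onto $\mathcal G$.
Then $\mathcal G$ is invariant under $W$. It is the orthogonal sum of
the spaces $\mathcal G_d$ that come from homogeneous polynomials of
degree $d$.

Let $\mathcal P_d$ be the space of polynomials of degree at most $d$ in
one variable. If $f\in\mathcal P_d$ and $d<q_n$, then the mean of
$|f|^2$ over $\Omega_n^l$ is $\|f\|^2$, and $\mu_d=\mu$ on
$\Omega_n^l$. Hence
\begin{equation}\label{parseval}
\sum_{n\geq j}\int_{\Omega_n^l}|f|^2\,d\mu_d=\frac{\|f\|^2}j,
\qquad f\in\mathcal P_d,\ d<q_j.
\end{equation}

\begin{lem}\label{gradedlem}
The operator $\Delta_U(\Pi)$ belongs to $\Sp$.
\end{lem}

\begin{proof}
The operator is a direct sum over the finitely many values of $l$, and
the argument is unaffected by rotating the circle. So we may assume
that $\Omega=\Omega^0$. Identify $\mathcal F$ with
$\bigoplus_d\ell^2(\Omega)$, and let $\zeta$ denote the coordinate
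function on $\Omega$ as well as multiplication by it. Let $\Pi_{d,n}$
be the projection of $\ell^2(\Omega)$ onto $\mu_d^{1/2}\mathcal P_n$.
Then $\Delta_U(\Pi)$ is block diagonal with blocks of finite rank, and
for $d\geq2$ its $d$-th block is
\begin{equation}\label{block}
\Pi_{d,d}-\Pi_{d-1,d-1}-\zeta(\Pi_{d-1,d-1}-\Pi_{d-2,d-2})\zeta^*.
\end{equation}

We first pass to a single measure in each block. Let $w_d$ be
multiplication by $(\mu_d/\mu_{d-1})^{1/2}$. It maps the range of
$\Pi'=\Pi_{d-1,n}$ onto that of $\Pi''=\Pi_{d,n}$. So
$$(I-\Pi'')\Pi'=(I-\Pi'')(I-w_d)\Pi',\qquad
(I-\Pi')\Pi''=(I-\Pi')(I-w_d^{-1})\Pi'',$$
and $\|\Pi'-\Pi''\|_2\leq\|I-w_d\|_2+\|I-w_d^{-1}\|_2$. This bound is
independent of $n$, and it is square summable in $d$ by
(\ref{weights}). Thus, up to a Hilbert--Schmidt operator, we may
replace the blocks (\ref{block}) by
$$C_d=(\Pi_{d,d}-\Pi_{d,d-1})-\zeta(\Pi_{d,d-1}-\Pi_{d,d-2})\zeta^*.$$

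Let $\Phi$ and $\Psi$ be the monic orthogonal polynomials of degrees
$d$ and $d-1$ for $\mu_d$. Then $C_d$ is the difference of the
projections onto the vectors $\mu_d^{1/2}\Phi$ and
$\mu_d^{1/2}\zeta\Psi$. So it has rank at most two, and $\|C_d\|$ is
the sine of the angle between these vectors. In $L^2(\mu_d)$ we have
$\langle\zeta\Psi,\Phi\rangle=\|\Phi\|_{\mu_d}^2$, so the cosine is
$\|\Phi\|_{\mu_d}/\|\Psi\|_{\mu_d}$.

Put $\delta_d=\|\Phi\|_{\mu_d}^2$. It is the minimum of
$\int|f|^2d\mu_d$ over monic $f$ of degree $d$. Since
$\mu_d\leq\mu_{d-1}$, we have $\|\Psi\|_{\mu_d}^2\leq\delta_{d-1}$.
Therefore
\begin{equation}\label{telescope}
\|C_d\|^2\leq1-\frac{\delta_d}{\delta_{d-1}}
\leq\log\frac{\delta_{d-1}}{\delta_d}.
\end{equation}

Let $j\geq2$ and $d=q_j-1$. By (\ref{parseval}), $\delta_d\geq1/j$. As
$2jq_{j-1}\leq d$, the function
$$f(\zeta)=\zeta^d-\frac1j\sum_{t=1}^j\zeta^{\,d-2tq_{j-1}}$$
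is a monic polynomial of degree $d$, and $\|f\|^2=1+1/j$. It vanishes
on $\Omega_n^0$ for $n<j$, because $\zeta^{2q_{j-1}}=1$ there. So
(\ref{parseval}) also gives $\delta_d\leq(j+1)/j^2$. Summing
(\ref{telescope}), we obtain
$$\sum_{q_j\leq d<q_{j+1}}\|C_d\|^2
\leq\log\frac{(j+1)^2}{j^2}\leq\frac2j .$$
Hence $\sum_{d\geq q_2}\|C_d\|_p^p\leq2\sum_{j\geq2}(2/j)^{p/2}<\infty$
for every $p>2$.
\end{proof}

\begin{lem}\label{peaklem}
For each $p>2$ there is a constant $c_p$ such that
$$\|(I-\Pi)Q_\omega\|_p\leq c_p\,(b_\omega/\mu(\omega))^{1/2},
\qquad\omega\in\Omega.$$
\end{lem}

\begin{proof}
After a rotation we may assume that $\omega\in\Omega_j^0$. The vectors
$(I-\Pi)e_{\omega,d}$ are mutually orthogonal, so their norms $\beta_d$
are the singular values of $(I-\Pi)Q_\omega$.

Suppose that $d+1\geq2q_j$. Let $q$ be the largest power of $2$ not
exceeding $d+1$, and let
$$f(\zeta)=\frac1q\sum_{t=0}^{q-1}(\bar\omega\zeta)^t\in\mathcal P_d.$$
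Then $\omega^q=1$, $f(\omega)=1$, and $f$ vanishes at the other $q$-th
roots of unity. For each $n$, either $2q_n\leq q$ and $\Omega_n^0$
consists of such roots, or $q_n\geq q$ and the mean of $|f|^2$ over
$\Omega_n^0$ is $1/q$. So
$$\int_{\Omega^0\setminus\{\omega\}}|f|^2\,d\mu_d\leq\frac1q
\leq\frac2{d+1}.$$
Compare $e_{\omega,d}$ with the vector
$\mu_d(\omega)^{-1/2}v_0(z_1^df(z_2/z_1))$ of $\mathcal G$. This gives
$\beta_d^2\leq2/((d+1)\mu_d(\omega))$.

If $d+1<2q_j$, then $\beta_d^2\leq1\leq2q_j/(d+1)$. In view of
(\ref{weights}), in both cases
$$\beta_d^2\leq\frac{2b_\omega}{\mu(\omega)}\cdot
\frac{2+\log_2(d+1)}{d+1},$$
and the lemma follows.
\end{proof}

These two lemmas allow us to carry the estimate on $\Delta_U(\Pi)$ from
$\mathcal F$ to $H^2$.

\begin{prop}\label{transferprop}
Let $(T,J)$ be either $(Z,J_+)$ or $(Z^*,J_-)$. Then
$\Delta_T(P_{J\mathcal G})\in\Sp$.
\end{prop}

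\begin{proof}
By Remark \ref{belowrem}, $B=J^*J$ is invertible and $J\mathcal G$ is
closed. In both cases Theorem \ref{modelthm} gives
\begin{equation}\label{intertwine}
T_iJ\equiv JU_i,\qquad U_i^*BU_i\equiv J^*T_i^*T_iJ\equiv B.
\end{equation}

We show first that $B$ commutes with $U_i$ modulo $\Sp$. The operator
$E=I-U_iU_i^*$ is the projection onto the closed span of the
$e_{\omega,0}$. In the sum $E(B-I)=\sum_\omega EQ_\omega(B-I)$, each
term has rank at most one and norm at most $11\eps_\omega$. So
$EBU_i=E(B-I)U_i$ is of trace class, and by (\ref{intertwine})
\begin{equation}\label{commute}
U_iB\equiv U_iU_i^*BU_i=BU_i-EBU_i\equiv BU_i.
\end{equation}

Next, the series
$$(I-\Pi)B\Pi=\sum_\omega(I-\Pi)Q_\omega\cdot Q_\omega(B-I)\Pi$$
converges in $\mathcal S_p$ for every $p>2$, by Lemma \ref{peaklem},
Theorem \ref{modelthm}(4) and (\ref{epschoice}). So
$B\Pi\equiv\Pi B\Pi$. The operator $B'=\Pi B\Pi+I-\Pi$ is invertible
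and commutes with $\Pi$. We get $B\Pi B'^{-1}\equiv\Pi$, that is,
$\Pi B'^{-1}\equiv B^{-1}\Pi$. Therefore
$$P_{J\mathcal G}=J\Pi B'^{-1}J^*\equiv JB^{-1}\Pi J^*.$$
Using (\ref{intertwine}), (\ref{commute}) and Lemma \ref{gradedlem} in
turn, we conclude that
\[\Delta_T(P_{J\mathcal G})\equiv J\Delta_U(B^{-1}\Pi)J^*
\equiv JB^{-1}\Delta_U(\Pi)J^*\equiv0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $k=1$ take $M=H^2$. Otherwise let $m=|k-1|$ and put
$$M_+=M_0\oplus J_+\mathcal G,\qquad M_-=H^2\ominus J_-\mathcal G.$$
Both are submodules, by Theorem \ref{modelthm}(2). We show that they
are non-zero, that their core operators lie in $\Sp$, and that their
indices are $1+m$ and $1-m$.

We have $C_{M_+}=C_{M_0}+\Delta_Z(P_{J_+\mathcal G})$. This lies in
$\Sp$ by Theorem \ref{zerothm} and Proposition \ref{transferprop}. For
$M_-$, let $P_-=P_{J_-\mathcal G}$. Theorem \ref{modelthm}(3) gives
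$Z_iZ_i^*P_-\equiv P_-$. Since $Z_1$ commutes with $Z_2$ and $Z_2^*$,
it follows that
$$\Delta_Z(P_-)\equiv Z_1Z_2\,\Delta_{Z^*}(P_-)\,Z_1^*Z_2^*\equiv0.$$
As $\Delta_Z(I)$ has rank one,
$C_{M_-}=\Delta_Z(I)-\Delta_Z(P_-)\in\Sp$. By Proposition
\ref{autprop}, both submodules give Fredholm pairs at every point of
$\D^2$, and it is enough to compute their indices at the origin.

The pair induced on $M_+/M_0$ is similar to $W|_{\mathcal G}$, by means
of $J_+$. Hence $W|_{\mathcal G}$ is Fredholm. Its Koszul complex is
the orthogonal sum over $d\geq0$ of the complexes
$$0\to\mathcal G_{d-2}\to\mathcal G_{d-1}\oplus\mathcal G_{d-1}
\to\mathcal G_d\to0,$$
where $\mathcal G_{-1}=\mathcal G_{-2}=0$. These are the homogeneous
parts of the Koszul complex of the free module $\mathbb C[z_1,z_2]^m$,
so they are exact for $d\geq1$. A cycle whose component for $d=0$
vanishes is therefore a limit of boundaries. It is a boundary because
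the ranges are closed. So the only non-zero homology is
$H_0\cong\mathcal G_0\cong\mathbb C^m$, and $\ind W|_{\mathcal G}=m$.
By Theorem \ref{modelthm}(1),
$$\ind Z|_{M_+}=\ind Z|_{M_0}+\ind W|_{\mathcal G}=1+m.$$

Let $S$ be the compression of $Z$ to $M_-^\perp=J_-\mathcal G$. Then
$S^*$ is similar to $W|_{\mathcal G}$, by means of $J_-$. Thus
$\ind S=\ind S^*=m$, and
$$\ind Z|_{M_-}=\ind Z-\ind S=1-m.$$
Finally, $M_+$ is non-zero because its index is. The submodule $M_-$ is
non-zero because $H_0(S^*)\neq0$, whereas $H_0(Z^*)=0$.
\end{proof}

\begin{rem}
Every integer occurs on the polydisc $\D^n$, $n\geq3$, as well. On the
submodule $M\otimes H^2(\D^{n-2})$, divide successively by the ranges
of the injective operators $Z_j-\lambda_j$, $j\geq3$. As in Lemma
\ref{fundlem}(4) this does not change the Koszul homology, and the
final quotient is $M$.
\end{rem}

We end with a functional model that comes from taking $m$ infinite. Its
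proof is Rota's argument (\cite{Rota}), and it is a two-variable
companion of the universality of the Bergman shift found in
\cite{ABFP}.

\begin{thm}
There is a submodule $M$ of $H^2(\D^2)$ with the following property.
If $T_1,T_2$ are commuting operators of spectral radius less than one
on a separable Hilbert space $\mathcal H$, then $(T_1,T_2)$ is similar
to the compression of $Z$ to $M\ominus M'$ for some submodule
$M'\subseteq M$.
\end{thm}

\begin{proof}
Define $\Omega$, $\mathcal G$ and $M=M_0\oplus J_+\mathcal G$ as above,
with $l$ running over all non-negative integers. Again the pair on
$M/M_0$ is similar to $W|_{\mathcal G}$. Taking $j=d+1$ in
(\ref{parseval}), we get
$$\|v_l(g)\|^2\geq\sum_\alpha\frac{|\hat g(\alpha)|^2}{|\alpha|+1}.$$
Let $(x_l)$ be an orthonormal basis of $\mathcal H$, followed by zeros
if the dimension is finite. For finitely many polynomials $g_l$ put
$$\pi\Big(\sum_lv_l(g_l)\Big)=\sum_lg_l(T)x_l
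=\sum_\alpha T^\alpha\sum_l\hat g_l(\alpha)x_l .$$
The norms $\|T^\alpha\|$ decay exponentially, so
$\sum_\alpha(|\alpha|+1)\|T^\alpha\|^2<\infty$. By the Cauchy--Schwarz
inequality, $\pi$ extends to a bounded operator on $\mathcal G$. It
maps $\mathcal G_0$ onto $\mathcal H$, because the vectors $v_l(1)$ are
orthonormal, and it satisfies $\pi W_i=T_i\pi$.

Composing $\pi$ with the map $M\to M/M_0\cong\mathcal G$, we obtain a
bounded surjection of $M$ onto $\mathcal H$ which intertwines $R$ with
$T$. Its kernel is the required submodule $M'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy,
\textit{Invariant subspaces, dilation theory, and the structure of the
predual of a dual algebra, I}, J. Funct. Anal. 63 (1985), 369--404.

\bibitem{BCL} C. A. Berger, L. A. Coburn and A. Lebow,
\textit{Representation and index theory for $C^*$-algebras generated by
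commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.

\bibitem{BP} T. Bhattacharyya and S. Pal, \textit{A functional model
for pure $\Gamma$-contractions}, J. Operator Theory 71 (2014),
327--339.

\bibitem{BPS} T. Bhattacharyya, S. Pal and S. Shyam Roy,
\textit{Dilations of $\Gamma$-contractions by solving operator
equations}, Adv. Math. 230 (2012), 577--606.

\bibitem{Curto} R. E. Curto, \textit{Fredholm and invertible $n$-tuples
of operators. The deformation problem}, Trans. Amer. Math. Soc. 266
(1981), 129--159.

\bibitem{GRS} J. Gleason, S. Richter and C. Sundberg, \textit{On the
index of invariant subspaces in spaces of analytic functions of several
complex variables}, J. Reine Angew. Math. 587 (2005), 49--76.

\bibitem{GY} K. Guo and R. Yang, \textit{The core function of
submodules over the bidisk}, Indiana Univ. Math. J. 53 (2004),
205--222.

\bibitem{Hed} H. Hedenmalm, \textit{An invariant subspace of the
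Bergman space having the codimension two property}, J. Reine Angew.
Math. 443 (1993), 1--9.

\bibitem{HRS} H. Hedenmalm, S. Richter and K. Seip,
\textit{Interpolating sequences and invariant subspaces of given index
in the Bergman spaces}, J. Reine Angew. Math. 477 (1996), 13--30.

\bibitem{LZ} Y. Lu and C. Zu, \textit{Verblunsky coefficients, CMV
matrices and numerical invariants of homogeneous bidisc submodules},
arXiv:2608.18456.

\bibitem{LIY} S. Luo, K. J. Izuchi and R. Yang,
\textit{Hilbert--Schmidtness of some finitely generated submodules in
$H^2(\D^2)$}, arXiv:1808.08880.

\bibitem{Rota} G.-C. Rota, \textit{On models for linear operators},
Comm. Pure Appl. Math. 13 (1960), 469--472.

\bibitem{Y01} R. Yang, \textit{Operator theory in the Hardy space over
the bidisk, III}, J. Funct. Anal. 186 (2001), 521--545.

\bibitem{Y04} R. Yang, \textit{Beurling's phenomenon in two variables},
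Integral Equations Operator Theory 48 (2004), 411--423.

\bibitem{Y05} R. Yang, \textit{Hilbert--Schmidt submodules and issues
of unitary equivalence}, J. Operator Theory 53 (2005), 169--184.

\bibitem{Ysurvey} R. Yang, \textit{A brief survey on operator theory in
$H^2(\D^2)$}, arXiv:1810.00133.

\bibitem{ZL} C. Zu and Y. Lu, \textit{Hilbert--Schmidtness of the
$M_{\theta,\varphi}$-type submodules}, arXiv:2502.18958.

\end{thebibliography}

\end{document}
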